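\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GZ}{\mathbb{G}_{m,\mathbb{Z}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}

\title[Uniform Mordell--Lang bounds modulo $p$]{Uniform Mordell--Lang bounds modulo $p$ in powers of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}
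\subjclass{11D79, 11G50, 11T06, 14G40.}
\keywords{Arithmetic B\'ezout theorem, cyclotomic number, multiplicative subgroup, unit equation.}

\begin{document}

\begin{abstract}
Konyagin, Shparlinski, and Vyugin conjectured that a M\"obius equation has a bounded number of solutions in any subgroup of $\Fb^{\ast}$ of order at most $p^{\varepsilon_0}$. We prove such a bound for every prime and all orders up to $(\log p)^{2-\varepsilon}$, a range in which the solutions need not lift to complex roots of unity. This is a special case of a uniform Mordell--Lang theorem modulo $p$, valid for subvarieties of any dimension and for all sets of bounded multiplicative doubling. We also prove the conjecture, with the optimal bound, for almost all primes, and we note that the proposed bound $9$ is too small. The conjecture for all primes remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

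The equation $x+y=1$ has two solutions in complex roots of unity, both of order $6$. In the subgroup $\{\pm1,\pm2,\pm4,\pm8,\pm16\}$ of $\mathbb{F}_{31}^{\ast}$, which has order $10$, it has the three solutions
\begin{equation}\label{eq:example}
(2,-1),\qquad(-1,2),\qquad(1/2,1/2).
\end{equation}
The same solutions occur modulo every Mersenne prime $p=2^m-1>3$, in a subgroup of order $2m$. A subgroup of order comparable to $\log p$ can therefore satisfy additive relations that complex roots of unity do not. Still, the solutions \eqref{eq:example} do come from characteristic $0$, namely from the group $\pm2^{\Z}$ of rank $1$. We will show that lifting to groups of \emph{bounded rank} controls the number of solutions well past the order $\log p$.

Let $G\subseteq\mathbb{F}_p^{\ast}$ be a subgroup of order $N$. For $N$ up to about $p^{3/4}$, Garcia and Voloch \cite{GV} bounded the number of solutions of $ax+by=1$ in $G$, where $ab\neq0$, by $O(N^{2/3})$; see also Heath-Brown and Konyagin \cite{HBK}. Corvaja and Zannier \cite{CZ} obtained the same exponent for general curves. For small subgroups, much more is expected. In their work on Markoff triples modulo $p$, Konyagin, Shparlinski, and Vyugin considered the equation
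\begin{equation}\label{eq:moebius}
\frac{\alpha u-\beta}{\gamma u-\delta}=v,\qquad\text{where }\alpha\beta\neq0\text{ and }\alpha\delta-\beta\gamma\neq0,
\end{equation}
which we call a \emph{M\"obius equation}.

\begin{conj}[{\cite[Conjecture 1.3]{KSV}}]\label{conj:KSV}
There exist $\varepsilon_0>0$ and $A$ such that, for every prime $p$, every M\"obius equation over $\Fb$ has at most $A$ solutions in every subgroup of $\Fb^{\ast}$ of order at most $p^{\varepsilon_0}$.
\end{conj}

To our knowledge, constant bounds for all primes have so far been obtained from norms of cyclotomic integers. Over a prime field this method requires $N=O(\log p)$. For instance, Do Duc, Leung, and Schmidt \cite{DLS} proved that $ax+by=1$ has at most $3$ solutions in $G$ if $p>14^{N/2}$. For sets other than subgroups, transfer principles from $\mathbb{F}_p$ to $\mathbb{C}$ are due to Grosu \cite{Grosu}, who treats arbitrary sets of size $O(\log\log\log p)$, and to Kerr, Mello, and Shparlinski \cite{KMS}, who use an effective Nullstellensatz.

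We do not prove Conjecture \ref{conj:KSV} in full. For all primes, we extend the range from $\log p$ to $(\log p)^{2-\varepsilon}$, and we reach a power of $p$ for almost all primes. We now describe the results in the order in which they appear.

Section \ref{sec:prelim} collects the tools that we quote. In Section \ref{sec:relations}, we construct many short multiplicative relations among the elements of a finite set $B$ whose product set $BB$ is small. Subgroups and geometric progressions are the basic examples of such sets. Section \ref{sec:main} contains our main result, Theorem \ref{thm:main}. For curves it reads as follows. A \emph{coset} always means a translate of a subtorus.

\begin{thm}[Corollary \ref{cor:curves}]\label{thm:curvesintro}
Let $n\geq2$, $d\geq1$, $K\geq1$, and $0<\varepsilon<1$. There exists $A=A(n,d,K,\varepsilon)$ with the following property. Let $p$ be a prime and let $X\subseteq\Gm^n$ be an irreducible curve over $\Fb$ that is defined by equations of degree at most $d$ and lies in no proper coset. If $B\subseteq\Fb^{\ast}$ satisfies
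\[|BB|\leq K|B|\qquad\text{and}\qquad|B|\leq(\log p)^{n-\varepsilon},\]
then $|X\cap B^n|\leq A$.
\end{thm}

The coefficients of the equations are arbitrary, and the exponent $n-\varepsilon$ depends neither on $d$ nor on $K$. In higher dimension we obtain the following statement.

\begin{thm}[Corollary \ref{cor:ML}]\label{thm:MLintro}
Let $n,d,K\geq1$ and $\varepsilon>0$. There exists $A=A(n,d,K,\varepsilon)$ with the following property. Let $X\subseteq\Gm^n$ be a closed subset of dimension $e$ over $\Fb$, defined by equations of degree at most $d$. If $B\subseteq\Fb^{\ast}$ satisfies
\[|BB|\leq K|B|\qquad\text{and}\qquad\log p\geq|B|^{\frac{e}{e+1}+\varepsilon},\]
then $X\cap B^n$ is covered by at most $A$ cosets contained in $X$.
\end{thm}

The proof views $k$ points of $X$, together with the coefficients of its equations, as a single point of a fixed scheme over $\Z$. Fibered powers are used in this way in uniformity questions since Caporaso, Harris, and Mazur \cite{CHM}. We cut this scheme by short multiplicative relations and estimate the outcome with the arithmetic B\'ezout theorem. Campagna and Dill \cite[Theorem 5.6]{CD} combined these two steps to study one torsion point on the reduction of a fixed curve, and we use their form of the B\'ezout inequality. Our main addition is to order the relations by length and to show that only a proportion of them can lower the dimension. This proportion is about $1/n$ in Theorem \ref{thm:curvesintro}, and the remaining relations cost nothing. If the final scheme had a point in characteristic $0$, the $k$ points would lift to a group whose rank is bounded independently of $k$. For large $k$ this contradicts the theorem of Evertse, Schlickewei, and Schmidt \cite{ESS}.

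In Section \ref{sec:moebius} we return to Conjecture \ref{conj:KSV}. Let $A_0$ be the largest number of solutions in roots of unity of a M\"obius equation over $\mathbb{C}$. Known results give $14\leq A_0\leq22$.

\begin{thm}[Theorems \ref{thm:allprimes} and \ref{thm:almostall}]\label{thm:moebiusintro}
\leavevmode
\begin{enumerate}
\item Let $0<\varepsilon<1$. For every prime $p$, a M\"obius equation has $O_\varepsilon(1)$ solutions in any subgroup of $\Fb^{\ast}$ of order at most $(\log p)^{2-\varepsilon}$.
\item Let $0<\varepsilon_0<1/7$. The assertion of Conjecture \ref{conj:KSV} holds with $A=A_0$ for all primes $p\leq Y$ with at most $4Y^{7\varepsilon_0}$ exceptions. With $A<A_0$, it fails for every sufficiently large prime.
\end{enumerate}
\end{thm}

Part (2) needs only the classical norm method, in the manner of \cite{CKSZ}. It rules out the value $A=9$ that is put forward as a possibility in \cite[Remark 1.4]{KSV}. We close with two open problems.

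\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}\label{subsec:generalities}

For $\lambda\in\Z^M$, we write $|\lambda|$ for the maximum norm and $x^\lambda$ for $x_1^{\lambda_1}\cdots x_M^{\lambda_M}$. The rank of an abelian group $\Gamma$ is the dimension of $\Gamma\otimes\mathbb{Q}$.

If $B$ is a non-empty finite subset of an abelian group, then $B^n$ is its Cartesian power and $B^{(m)}$ is the set of products of $m$ of its elements. We use two standard facts, see \cite[Chapters 2 and 6]{TV}. The \emph{Pl\"unnecke--Ruzsa inequality} says that $|BB|\leq K|B|$ implies $|B^{(a)}(B^{-1})^{(b)}|\leq K^{a+b}|B|$. \emph{Ruzsa's covering lemma} says that $|EB|\leq r|B|$ implies $E\subseteq YBB^{-1}$ for some set $Y$ with $|Y|\leq r$.

\subsection{Subvarieties of tori}

Let $F$ be an algebraically closed field. The subtori of $\Gm^n$ over $F$ correspond to the primitive sublattices of $\Z^n$, so each comes from a subtorus over $\Z$. A closed subset $X\subseteq\Gm^n$ is \emph{defined in degree $d$} if it is the common zero set of polynomials over $F$ of total degree at most $d$. By linear algebra,
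\[L=\binom{n+d}{n}\]
such polynomials suffice. We write $\dim_x$ for the local dimension at a point $x$.

\begin{defn}
Let $0\leq\theta<1$. A point $x\in X(F)$ is \emph{$\theta$-transverse} if
\[\dim_x(X\cap xT)\leq\theta\dim T\]
for every subtorus $T\subseteq\Gm^n$. We denote the set of these points by $X^\theta$.
\end{defn}

Since $\theta<1$, a point of $X^\theta$ lies on no positive-dimensional coset contained in $X$.

\begin{ex}\label{ex:transverse}
(1) Conversely, suppose that $\dim X\leq e$ and that $x\in X$ lies on no such coset. For $\dim T=t\geq1$ we have $\dim_x(X\cap xT)\leq\min\{e,t-1\}\leq te/(e+1)$. Hence $x$ is $e/(e+1)$-transverse.

(2) If $n\geq2$ and $X$ is an irreducible curve that lies in no proper coset, then every point of $X$ is $1/n$-transverse.
\end{ex}

Our input from characteristic $0$ is the following theorem. A solution of a linear equation is \emph{non-degenerate} if no non-empty subsum of the left-hand side vanishes.

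\begin{thm}[{\cite[Theorem 1.1]{ESS}}]\label{thm:ESS}
Suppose that $F$ has characteristic $0$ and let $a_1,\dots,a_t\in F^{\ast}$. The equation $a_1y_1+\dots+a_ty_t=1$ has at most $\exp((6t)^{3t}(r+1))$ non-degenerate solutions in any subgroup of $(F^{\ast})^t$ of rank $r$.
\end{thm}

We recall a well-known consequence.

\begin{lem}\label{lem:charzero}
There exists $E=E(n,d,s)$ with the following property. Suppose that $F$ has characteristic $0$, that $X\subseteq\Gm^n$ is defined in degree $d$, and that $\Gamma\subseteq F^{\ast}$ is a subgroup of rank at most $s$. Then $|X^\theta\cap\Gamma^n|\leq E$ for all $\theta\in[0,1)$.
\end{lem}

\begin{proof}
Fix at most $L$ non-zero polynomials of degree at most $d$ that define $X$. For $x\in X^\theta\cap\Gamma^n$, partition the terms of each polynomial into minimal blocks whose sum vanishes at $x$. The number of possible partitions is bounded in terms of $n$ and $d$, so we may count the points $x$ for which they are given.

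Let $H\subseteq\Gm^n$ be the subgroup defined by the equations $y^{m-m'}=1$, where $m$ and $m'$ are exponents in a common block. Then $xH\subseteq X$, so $H$ is finite. As $|m-m'|\leq d$, its order is at most $n!\,d^n$. For a block with exponents $m_0,\dots,m_t$, the tuple $(x^{m_1-m_0},\dots,x^{m_t-m_0})\in\Gamma^t$ is a non-degenerate solution of a linear equation that does not depend on $x$. By Theorem \ref{thm:ESS}, the number of possibilities for these tuples is bounded in terms of $n$, $d$, and $s$. Together they determine $xH$.
\end{proof}

\subsection{Arithmetic intersection theory}

Let $\cW\subseteq\GZ^{\ell}$ be an integral closed subscheme. Let $h(\cW)$ be the height of its closure in $\mathbb{P}^{\ell}_{\Z}$ in the sense of Bost, Gillet, and Soul\'e \cite[Definition 4.1.1]{BGS}. Let $\deg\cW$ be the degree of that closure, taken on the generic fiber if $\cW$ dominates $\Spec\Z$ and over $\mathbb{F}_p$ if $\cW$ lies above a prime $p$. We set
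\[\sigma(\cW)=h(\cW)+\deg\cW.\]
The height is non-negative, and it equals $(\deg\cW)\log p$ if $\cW$ lies above $p$; see \cite[Remarks 4.7 and 4.8]{CD}. Thus $\sigma(\cW)\geq1$ always, and
\begin{equation}\label{eq:vertical}
\sigma(\cW)\geq\log p\quad\text{if $\cW$ lies above $p$.}
\end{equation}
The next statement is a form of the arithmetic B\'ezout theorem of \cite{BGS}.

\begin{prop}[{\cite[Proposition 4.12]{CD}}]\label{prop:bezout}
There exists $\kappa=\kappa(\ell)\geq1$ with the following property. If $\lambda\in\Z^\ell$ and $x^\lambda-1$ does not vanish identically on $\cW$, then
\[\sum_{\cZ}\sigma(\cZ)\leq\kappa\,|\lambda|\,\sigma(\cW),\]
where $\cZ$ runs over the irreducible components of $\cW\cap\{x^\lambda=1\}$, with their reduced structure.
\end{prop}

In \cite{CD}, the sum runs over some finite set of proper integral closed subschemes of $\cW$ such that every $\cZ$ lies in one of them. By Krull's principal ideal theorem, each $\cZ$ has codimension $1$ in $\cW$, so it belongs to that set.

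\section{Multiplicative relations in sets of small doubling}\label{sec:relations}

Any $M$ elements of a group of order $N$ satisfy $M$ independent relations whose lengths have product at most $N$, by Minkowski's second theorem. We need a version of this for sets of small doubling. It is essential that the number $s$ of relations that we give up does not depend on $M$.

\begin{prop}\label{prop:relations}
Let $K\geq1$ and $0<\eta\leq1$. There exist $s=s(K,\eta)\in\N$ and, for each $M>s$, a constant $C_1=C_1(M,K)$ such that the following holds. Let $B\subseteq\Fb^{\ast}$ satisfy $1\in B$, $|B|\leq N$, and $|BB|\leq K|B|$. Let $b\in B^M$ and set $J=M-s$. Then there are linearly independent $\lambda_1,\dots,\lambda_J\in\Z^M$ with $b^{\lambda_j}=1$ for all $j$ and
\begin{equation}\label{eq:relations}
|\lambda_1|\leq\dots\leq|\lambda_J|\leq C_1N^{\eta},\qquad
|\lambda_1|\cdots|\lambda_J|\cdot|\lambda_J|^{s}\leq C_1N^{1+\eta}.
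\end{equation}
\end{prop}

\begin{proof}
Set $D=BB^{-1}$ and $r=K^5$. By the two facts in Section \ref{subsec:generalities}, we have $|D|\leq K^2N$ and $D^{(2)}\subseteq YD$ with $|Y|\leq r$. By induction $D^{(m)}\subseteq Y^{(m-1)}D$, so $|D^{(m)}|\leq m^rK^2N$. For $R\in\N$, let $Q$ be the number of distinct values of $b^\nu$ with $\nu\in\{0,\dots,R\}^M$. As $1\in B\subseteq D$, these values lie in $D^{(MR)}$, and therefore
\begin{equation}\label{eq:growth}
Q\leq(MR)^rK^2N.
\end{equation}

The lattice $\Lambda=\{\lambda\in\Z^M;\ b^\lambda=1\}$ has rank $M$, because $\Fb^{\ast}$ is a torsion group. Set $V_0=0$. For $j=1,\dots,M$, let $\lambda_j$ be a shortest vector of $\Lambda\setminus V_{j-1}$, and let $V_j$ be the real span of $\lambda_1,\dots,\lambda_j$. The numbers $\mu_j=|\lambda_j|$ are non-decreasing and at least $1$.

We bound $Q$ from below by an argument of Henk \cite{Henk}. Choose a basis $v_1,\dots,v_M$ of $\Lambda$ such that $v_1,\dots,v_j$ is a basis of $\Lambda\cap V_j$ for each $j$. Let $n_j$ be the least element of $\{1,2,4,\dots\}$ that exceeds $R/\mu_j$. Then $n_j\leq2R/\min\{\mu_j,R\}$, and $n_j$ divides $n_i$ for $i\leq j$. Let $\Lambda'$ be spanned by the $n_jv_j$. If $u\in\Lambda'\cap(V_j\setminus V_{j-1})$, then $u/n_j\in\Lambda\setminus V_{j-1}$, so $|u|\geq n_j\mu_j>R$. Hence the elements of $\{0,\dots,R\}^M$ are pairwise incongruent modulo $\Lambda'$. It follows that $R^M\leq Q\,[\Lambda:\Lambda']=Q\,n_1\cdots n_M$. Together with \eqref{eq:growth}, this gives
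\begin{equation}\label{eq:minima}
\prod_{j=1}^M\min\{\mu_j,R\}\leq2^MQ\leq C_0R^rN,\qquad C_0=2^MM^rK^2.
\end{equation}

Now take $R=\lceil C_0N^{\eta/r}\rceil\geq2$ and $s=\lceil1+r+r/\eta\rceil$. The right-hand side of \eqref{eq:minima} is at most $R^s$. If $\mu_J>R$, the left-hand side would be at least $R^{s+1}$. So $\mu_J\leq R\leq2C_0N^{\eta/r}$, and \eqref{eq:minima} yields
\[\mu_1\cdots\mu_J\cdot\mu_J^s\leq C_0R^rN\leq C_0(2C_0)^rN^{1+\eta}.\]
The proposition follows with $C_1=C_0(2C_0)^r$.
\end{proof}

\section{Bounding the number of points with coordinates in a small set}\label{sec:main}

In Section \ref{subsec:statement} we state the main theorem. In Section \ref{subsec:rank} we compare dimension and multiplicative rank on fibered powers, which prepares the proof in Section \ref{subsec:proof}. Theorems \ref{thm:curvesintro} and \ref{thm:MLintro} are deduced in Section \ref{subsec:applications}.

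\subsection{The uniform bound}\label{subsec:statement}

\begin{thm}\label{thm:main}
Let $n,d\in\N$, $K\geq1$, $0\leq\theta<1$, and $\varepsilon>0$. There exist $A$ and $C$, depending only on these data, with the following property. For $N\in\N$, call a prime $p$ \emph{$N$-exceptional} if there are a closed subset $X\subseteq\Gm^n$ over $\Fb$, defined in degree $d$, and a set $B\subseteq\Fb^{\ast}$ such that
\[|B|\leq N,\qquad|BB|\leq K|B|,\qquad|X^\theta\cap B^n|>A.\]
Then:
\begin{enumerate}
\item every $N$-exceptional prime satisfies $\log p<N^{\theta+\varepsilon}$, and
\item there are at most $N^C$ primes that are $N$-exceptional.
\end{enumerate}
\end{thm}

By (2), for all primes $p\leq Y$ with at most $Y^{1/2}$ exceptions, the bound $|X^\theta\cap B^n|\leq A$ holds for all such $X$ and all $B$ with $|BB|\leq K|B|$ and $|B|\leq p^{1/(2C)}$.

\subsection{Dimension and multiplicative rank}\label{subsec:rank}

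Choose at most $L$ non-empty sets $S_1,S_2,\dots$ of exponents of monomials in $n$ variables of degree at most $d$, and set $c=\sum_i|S_i|\leq L^2$. Let $\cX\subseteq\GZ^c\times\GZ^n$ be defined by
\[\sum_{m\in S_i}a_{i,m}x^m=0\qquad(i=1,2,\dots).\]
We obtain finitely many families $\cX\to\GZ^c$ in this way. Over any algebraically closed field, each closed subset of $\Gm^n$ defined in degree $d$ is the underlying set of a fiber $\cX_a$ of one of them. For $k\in\N$, let
\[\cX^{[k]}\subseteq\GZ^c\times(\GZ^n)^k\]
be the $k$-th fibered power of $\cX$ over $\GZ^c$.

Let $\cW\subseteq\cX^{[k]}$ be an integral closed subscheme and let $F$ be an algebraic closure of its function field. The generic point of $\cW$ gives a point $(\tilde a,\tilde x_1,\dots,\tilde x_k)\in\cX^{[k]}(F)$. We denote by $\rho(\cW)$ the rank of the subgroup of $F^{\ast}$ generated by the $nk$ coordinates of $\tilde x_1,\dots,\tilde x_k$.

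\begin{prop}\label{prop:rank}
Suppose that $\cW$ contains an $\Fb$-point $z=(a,x_1,\dots,x_k)$ such that $x_1,\dots,x_k$ are distinct $\theta$-transverse points of $\cX_a$. Then:
\begin{enumerate}
\item $\tilde x_1,\dots,\tilde x_k$ are distinct $\theta$-transverse points of $\cX_{\tilde a}$, and
\item $\dim\cW\leq c+1+\theta\rho(\cW)$.
\end{enumerate}
\end{prop}

\begin{proof}
An equality $\tilde x_i=\tilde x_j$ would hold on all of $\cW$, and hence at $z$. So the $\tilde x_i$ are distinct. Fix $i$ and a subtorus $T\subseteq\GZ^n$. Consider the closed subscheme of $\cW\times\GZ^n$ whose fiber over $w\in\cW$ is $\cX_{a(w)}\cap x_i(w)T$. It has the section $w\mapsto(w,x_i(w))$. By Chevalley's theorem \cite[Th\'eor\`eme 13.1.3]{EGA}, the local fiber dimension of a morphism of finite type is upper semicontinuous on the source. Restricting it to the section, we find
\[\dim_{\tilde x_i}(\cX_{\tilde a}\cap\tilde x_iT)\leq\dim_{x_i}(\cX_a\cap x_iT)\leq\theta\dim T.\]
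This proves (1).

For (2), let $F_0\subseteq F$ be the algebraic closure of the field generated by the coordinates of $\tilde a$. Let $F_i\subseteq F$ be the algebraic closure of $F_{i-1}(\tilde x_i)$, and let $e_i$ be the transcendence degree of $F_i$ over $F_{i-1}$. Then $F_k=F$. The dimension of an integral scheme of finite type over $\Z$ exceeds the absolute transcendence degree of its function field by at most $1$. Hence
\begin{equation}\label{eq:trdeg}
\dim\cW\leq1+c+e_1+\dots+e_k.
\end{equation}

The lattice $\{m\in\Z^n;\ \tilde x_i^m\in F_{i-1}\}$ is primitive, since $F_{i-1}$ is algebraically closed. Let $T_i$ be the subtorus that it defines. The Zariski closure of $\tilde x_i$ over $F_{i-1}$ is geometrically irreducible of dimension $e_i$. It lies in $\cX_{\tilde a}$, and the characters in the lattice are constant on it. After base change to $F$, it is therefore contained in $\cX_{\tilde a}\cap\tilde x_iT_i$, and it passes through $\tilde x_i$. By (1), we get $e_i\leq\theta\dim T_i$.

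On the other hand, the coordinates of $\tilde x_i$ generate a subgroup of rank $\dim T_i$ of $F_i^{\ast}/F_{i-1}^{\ast}$, while the coordinates of $\tilde x_1,\dots,\tilde x_{i-1}$ lie in $F_{i-1}^{\ast}$. So $\sum_i\dim T_i\leq\rho(\cW)$, and (2) follows from \eqref{eq:trdeg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

\begin{proof}
We choose the parameters in the following order. Set $\eta=\min\{1,\varepsilon/(2L^2+4)\}$, and let $s=s(K,\eta)$ be given by Proposition \ref{prop:relations}. Fix an integer
\[k>\max\{s,E(n,d,s)\},\]
with $E$ as in Lemma \ref{lem:charzero}. Finally, set $M=nk$ and $J=M-s\geq1$. All implied constants below depend only on $n,d,K,\theta,\varepsilon$.

Suppose that $X$ is defined in degree $d$ over $\Fb$, that $|B|\leq N$ and $|BB|\leq K|B|$, and that $X^\theta\cap B^n$ contains $k$ distinct points $x_1,\dots,x_k$. After translating $B$ and $X$, we may assume that $1\in B$. Write $X=\cX_a$ as in Section \ref{subsec:rank} and set $z=(a,x_1,\dots,x_k)\in\cX^{[k]}(\Fb)$. Proposition \ref{prop:relations}, applied to $(x_1,\dots,x_k)\in B^M$, provides relations $\lambda_1,\dots,\lambda_J$. We view each $\lambda_j$ as a character $\chi_j$ of $\GZ^{c+M}$ that does not involve the first $c$ coordinates. Then $\chi_j(z)=1$.

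We construct integral closed subschemes $\cW_0\supseteq\dots\supseteq\cW_J$, all containing $z$. Let $\cW_0$ be an irreducible component of $\cX^{[k]}$ through $z$. It belongs to a finite list that depends only on $n$, $d$, and $k$, so $\sigma(\cW_0)\ll1$. If $\chi_j=1$ identically on $\cW_{j-1}$, we set $\cW_j=\cW_{j-1}$. Otherwise, we let $\cW_j$ be an irreducible component of $\cW_{j-1}\cap\{\chi_j=1\}$ through $z$. Let $I$ be the set of indices $j$ for which the second case occurs. By construction,
\begin{equation}\label{eq:rankbound}
\rho(\cW_j)\leq M-j\qquad(j=0,\dots,J).
\end{equation}

In particular $\rho(\cW_J)\leq s$. Suppose that $\cW_J$ dominates $\Spec\Z$. Then Proposition \ref{prop:rank}~(1) gives $k$ distinct $\theta$-transverse points on a closed set defined in degree $d$ in characteristic $0$, with coordinates in a group of rank at most $s$. This contradicts Lemma \ref{lem:charzero} and the choice of $k$. So $\cW_J$ lies above a single prime, and this prime is $p$ because $\cW_J$ contains $z$. From \eqref{eq:vertical} and Proposition \ref{prop:bezout}, we obtain
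\begin{equation}\label{eq:logp}
\log p\leq\sigma(\cW_J)\ll\prod_{j\in I}|\lambda_j|.
\end{equation}

We now estimate this product. Let $u_j=|I\cap\{j,\dots,J\}|$. Each element of $I$ corresponds to a strict inclusion in our chain, so $u_j\leq\dim\cW_{j-1}$. Proposition \ref{prop:rank}~(2) and \eqref{eq:rankbound} then give
\[u_j\leq c+1+\theta(M-j+1).\]
Set $\ell_0=0$ and $\ell_j=\log|\lambda_j|$. This sequence is non-decreasing, so partial summation yields
\[\sum_{j\in I}\ell_j=\sum_{j=1}^J(\ell_j-\ell_{j-1})u_j\leq(c+1)\ell_J+\theta(\ell_1+\dots+\ell_J+s\ell_J).\]
Combining this with \eqref{eq:relations} and \eqref{eq:logp}, we get
\[\log p\ll N^{(c+1)\eta+\theta(1+\eta)}\leq N^{\theta+\varepsilon/2}.\]
Hence there is $N_0\geq1$ such that $\log p<N^{\theta+\varepsilon}$ whenever $N>N_0$. Take $A=\max\{k,N_0^n\}$. If $p$ is $N$-exceptional, then $N^n>A$, so $N>N_0$. This proves (1).

For (2), we count the schemes $\cW_J$ that can occur for a given $N\geq2$. There are $O(1)$ choices for $\cW_0$ and, by \eqref{eq:relations}, $O(N^{MJ})$ choices for $(\lambda_1,\dots,\lambda_J)$. Since $\sigma\geq1$, Proposition \ref{prop:bezout} leaves $O(N^J)$ choices for $\cW_j$ once these data and $\cW_{j-1}$ are fixed. So there are $O(N^{MJ+J^2})$ possibilities for $\cW_J$. As $\cW_J$ determines $p$, assertion (2) follows.
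\end{proof}

\subsection{Applications to curves, cosets, and linear equations}\label{subsec:applications}

In this subsection, $p$ is a prime and $B\subseteq\Fb^{\ast}$ is a non-empty finite set with $|BB|\leq K|B|$. Moreover, $X\subseteq\Gm^n$ is a closed subset over $\Fb$, defined in degree $d$, and $0<\varepsilon<1$.

\begin{cor}\label{cor:curves}
Suppose that $n\geq2$ and that $X$ is an irreducible curve that lies in no proper coset. If $|B|\leq(\log p)^{n-\varepsilon}$, then $|X\cap B^n|=O_{n,d,K,\varepsilon}(1)$.
\end{cor}

\begin{proof}
We have $\log p\geq|B|^{1/(n-\varepsilon)}$ and $1/(n-\varepsilon)>1/n$. By Example \ref{ex:transverse}~(2), we can apply Theorem \ref{thm:main}~(1) with $\theta=1/n$ and $N=|B|$.
\end{proof}

\begin{cor}\label{cor:ML}
Let $e=\dim X$. If $\log p\geq|B|^{e/(e+1)+\varepsilon}$, then $X\cap B^n$ is covered by $O_{n,d,K,\varepsilon}(1)$ cosets contained in $X$.
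\end{cor}

\begin{proof}
We may assume that $1\in B$. As points are cosets, we may also assume that $|B|$ is large in terms of $n,d,K,\varepsilon$. Given a subtorus $T$, write each defining polynomial of $X$ as $f=\sum_\chi f_\chi$, where $f_\chi$ collects the terms whose monomial restricts to the character $\chi$ of $T$. By the linear independence of characters, $yT\subseteq X$ if and only if all the $f_\chi$ vanish at $y$.

For $x\in X\cap B^n$, choose a maximal subtorus $T$ with $xT\subseteq X$. Consider the pairs of monomials of degree at most $d$ that agree on $T$. The largest subtorus on which all these pairs agree contains $T$ and gives the same polynomials $f_\chi$, so it equals $T$. Hence $T$ belongs to a finite list depending only on $n$ and $d$. It suffices to bound the number of cosets $xT$ for a fixed $T\neq\Gm^n$ in this list.

Fix a quotient map $\pi:\Gm^n\to\Gm^n/T\simeq\Gm^{n'}$ over $\Z$, and set $X'=\pi(\{y;\ yT\subseteq X\})$. Each $f_\chi$ is a monomial times a Laurent polynomial in the coordinates of $\pi$. So $X'$ is closed and defined in degree $O_{n,d}(1)$, and $\dim X'\leq e$. By the maximality of $T$ and Example \ref{ex:transverse}~(1), the point $\pi(x)$ of $X'$ is $e/(e+1)$-transverse. Its coordinates lie in $B'=(BB^{-1})^{(m)}$ for some $m=m(n,d)$. The Pl\"unnecke--Ruzsa inequality gives $|B'|\leq K^{2m}|B|$ and $|B'B'|\leq K^{4m}|B'|$. As $|B|$ is large, we have $\log p\geq|B'|^{e/(e+1)+\varepsilon/2}$. Theorem \ref{thm:main}~(1) now bounds the number of points $\pi(x)$.
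\end{proof}

\begin{cor}\label{cor:linear}
Let $a_1,\dots,a_n\in\Fb^{\ast}$. If $\log p\geq|B|^{1-1/n+\varepsilon}$, then $a_1x_1+\dots+a_nx_n=1$ has $O_{n,K,\varepsilon}(1)$ non-degenerate solutions in $B^n$.
\end{cor}

\begin{proof}
Suppose that the hyperplane contains a coset $xT$ with $\dim T>0$. Some coordinate restricts to a non-trivial character $\chi$ of $T$, and the subsum belonging to $\chi$ vanishes at $x$. So non-degenerate solutions are $(1-1/n)$-transverse by Example \ref{ex:transverse}~(1), and Theorem \ref{thm:main}~(1) applies.
\end{proof}

\begin{rmk}
For $n=2$, this bounds all cyclotomic numbers attached to a subgroup of order $N$ once $p\geq\exp(N^{1/2+\varepsilon})$. Over prime fields the threshold in \cite{DLS} is exponential in $N$, although the bound obtained there is explicit. It also follows that, if $|B|\leq(\log p)^{2-\varepsilon}$, each non-zero element is a difference of two elements of $B$ in $O_{K,\varepsilon}(1)$ ways. So $b_1+b_2=b_3+b_4$ has $O_{K,\varepsilon}(|B|^2)$ solutions in $B$, and $|B+B|\gg_{K,\varepsilon}|B|^2$ by the Cauchy--Schwarz inequality.
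\end{rmk}

\section{Bounding the number of solutions of M\"obius equations}\label{sec:moebius}

The solutions of \eqref{eq:moebius} are the zeros of
\begin{equation}\label{eq:bilinear}
\beta-\alpha U-\delta V+\gamma UV.
\end{equation}
This polynomial is absolutely irreducible because $\alpha\delta\neq\beta\gamma$, and it has at least three terms. It therefore defines an irreducible curve in $\Gm^2$ that is not a coset. Distinct solutions have distinct first coordinates.

\subsection{The case of all primes}

\begin{thm}\label{thm:allprimes}
Let $0<\varepsilon<1$ and let $G\subseteq\Fb^{\ast}$ be a subgroup of order $N$. The number of solutions in $G$ of a M\"obius equation over $\Fb$ is
\[O_\varepsilon\left(1+\frac{N^2}{(\log p)^{4-2\varepsilon}}\right).\]
In particular, it is $O_\varepsilon(1)$ if $N\leq(\log p)^{2-\varepsilon}$.
\end{thm}

\begin{proof}
For $p=2$ the trivial bound $N$ suffices. Let $p\geq3$, let $g$ generate $G$, and set $H=\lfloor(\log p)^{2-\varepsilon}\rfloor\geq1$. The set $B=\{1,g,\dots,g^{H-1}\}$ satisfies $|B|\leq H$ and $|BB|\leq2|B|$. We can cover $G^2$ by $\lceil N/H\rceil^2$ translates of $B^2$. Corollary \ref{cor:curves}, applied to translates of the curve \eqref{eq:bilinear}, shows that each of them contains $O_\varepsilon(1)$ solutions.
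\end{proof}

The same proof works for any irreducible plane curve of bounded degree that is not a coset. The estimate improves on $O(N^{2/3})$ by a power of $N$ for all $N\leq(\log p)^{3-2\varepsilon}$.

\subsection{The case of almost all primes}

Recall that $A_0$ is the largest number of solutions in roots of unity of a M\"obius equation over $\mathbb{C}$. We claim no novelty for the following lemma. To our recollection, H.~Fu has also given examples with $14$ solutions and has lowered the upper bound.

\begin{lem}
We have $14\leq A_0\leq22$.
\end{lem}

\begin{proof}
Beukers and Smyth \cite{BS} proved that a complex Laurent polynomial in two variables without a binomial factor has at most $22V$ zeros in roots of unity, where $V$ is the area of its Newton polygon. For \eqref{eq:bilinear} we have $V\leq1$.

By Poonen and Rubinstein \cite{PR}, seven diagonals of the regular $30$-gon meet at an interior point $w$ other than the center. Take the vertices to be the $30$th roots of unity. The chord joining $u$ and $v$ passes through $w$ if and only if $u+v=w+uv\overline w$, that is,
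\[\frac{u-w}{\overline wu-1}=v.\]
This is a M\"obius equation, since $0<|w|<1$. Each of the seven diagonals gives two solutions.
\end{proof}

\begin{thm}\label{thm:almostall}
For $T\geq1$, there are at most $4T^7$ primes $p$ for which some M\"obius equation over $\Fb$ has more than $A_0$ solutions in a subgroup of order at most $T$. Conversely, there is $N_1$ such that, for every sufficiently large $p$, some M\"obius equation over $\Fb$ has at least $A_0$ solutions in the subgroup of order $N_1$.
\end{thm}

Theorem \ref{thm:moebiusintro}~(2) follows by taking $T=Y^{\varepsilon_0}$.

\begin{proof}
Over any field, the rows $(1,u,v,uv)$ attached to three distinct solutions are linearly independent. Indeed, after multiplication by $\gamma u-\delta$, the four entries become polynomials in $u$ that span all polynomials of degree at most $2$. So three solutions determine the coefficients up to a scalar, through the $3\times3$ minors of these rows.

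Suppose that there are $A_0+1$ solutions in a subgroup $G$ of order $N\leq T$. Then $p\nmid N$. Fix a homomorphism $\Z[\zeta_N]\to\Fb$, where $\zeta_N$ is a primitive $N$th root of unity. It maps the $N$th roots of unity bijectively to $G$. Lift the solutions to pairs $(u_i,v_i)$ of roots of unity, and form the matrix with rows $(1,u_i,v_i,u_iv_i)$. Its reduction has rank $3$.

If the matrix itself had rank $3$, the signed minors of its first three rows would give a vector in its kernel that reduces to a non-zero multiple of $(\beta,-\alpha,-\delta,\gamma)$. This vector would satisfy the non-vanishing conditions in \eqref{eq:moebius}. We would get a complex M\"obius equation with $A_0+1$ solutions in roots of unity, which is impossible. Hence some $4\times4$ minor $\Delta$ is non-zero and reduces to $0$.

Dividing all $u_i$ by a root of unity, and all $v_i$ by another, multiplies $\Delta$ by a root of unity. So we may assume that one of the four pairs in $\Delta$ is $(1,1)$. The other six coordinates generate the group of $m$th roots of unity for some $m\leq T$. The norm of $\Delta$ from $\mathbb{Q}(\zeta_m)$ to $\mathbb{Q}$ is a non-zero multiple of $p$. By Hadamard's inequality, its absolute value is at most $16^{\varphi(m)}$, so it has at most $4\varphi(m)$ prime factors. The Galois group acts freely on the generating sextuples and preserves this norm, so at most $m^6/\varphi(m)$ norms occur. The number of possible primes is therefore at most $\sum_{m\leq T}4m^6\leq4T^7$.

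For the converse, take a complex M\"obius equation with $A_0$ solutions in $N_1$th roots of unity. By the first paragraph, we may assume that its coefficients lie in $\Z[\zeta_{N_1}]$. Modulo a prime ideal above a sufficiently large $p$, the conditions in \eqref{eq:moebius} persist and the $N_1$th roots of unity remain distinct.
\end{proof}

\subsection{Two open problems}

\textbf{Problem 1:} Prove that $x+y=1$ has $O_C(1)$ solutions in every subgroup of $\mathbb{F}_p^{\ast}$ of order at most $(\log p)^C$, for every $C$ and every prime $p$.

This would follow from Conjecture \ref{conj:KSV}. Our argument stops short of $C=2$ for a simple reason. The fibered power has dimension about $k$, while the relations among $2k$ elements of a group of order $N$ may all have length about $N^{1/(2k)}$ or more. The B\'ezout bound is then about $N^{1/2}$.

\medskip

\textbf{Problem 2:} Does Theorem \ref{thm:moebiusintro}~(1) hold with a bound independent of $\varepsilon$, once $p$ is large in terms of $\varepsilon$? In our proof, the rank $s$ of the group to which the solutions are lifted grows like $1/\varepsilon$.

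\end{document}
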